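\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[Microlocal regularity of the Gevrey vectors]{On the microlocal regularity of the Gevrey vectors for H\"ormander operators with drift and for maximally hypoelliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider maximally hypoelliptic polynomials in real vector fields, among them all the H\"ormander operators $\sum X_j^2+X_0$. At a characteristic point of weighted length $\nu$, their Gevrey vectors of order $s\ge1$ are microlocally of class $G^{\nu s}$. This extends a theorem of Chinni and Derridj on the analytic vectors of sums of squares. For analytic coefficients the index $\nu s$ is exact in the self-adjoint case, but a drift can lower it. The gain never exceeds $\nu/2$. If $\nu\ge3$ and a set of multiples of the drift of capacity zero is excluded, the largest possible gain is exactly $\lfloor(\nu-1)/2\rfloor$. Kolmogorov--Fokker--Planck operators achieve it.

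\vspace{0.5em}
Les vecteurs Gevrey d'ordre $s$ d'un op\'erateur hypoelliptique maximal sont microlocalement de classe $G^{\nu s}$ en tout point caract\'eristique de longueur $\nu$. Cet indice est exact dans le cas auto-adjoint. Un terme de d\'erive peut l'abaisser, et nous estimons ce gain.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Our subject is the best microlocal regularity which follows from a Gevrey bound on the iterates of a non elliptic operator. Let $X_0,\dots,X_m$ be real smooth vector fields, acting as derivations on an open set $U\subset\R^n$ and satisfying H\"ormander's bracket condition. Fix an integer $d\ge1$ and give them the weights $w_0=d$, $w_1=\dots=w_m=1$. For a word $I=(i_1,\dots,i_\ell)$ put
\[
X^I=X_{i_1}\cdots X_{i_\ell},\qquad X_I=[X_{i_1},[\dots,X_{i_\ell}]],\qquad |I|=w_{i_1}+\dots+w_{i_\ell}.
\]
Let $\ell(I)$ be the number of its letters and $z(I)$ the number of those equal to $0$. We consider the operators with complex coefficients
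\begin{equation}\label{P}
P=\sum_{0\le|I|\le d}a_I(x)X^I .
\end{equation}
The main example, with $d=2$, is the general H\"ormander operator
\begin{equation}\label{PH}
P=L+X_0,\qquad L=\sum_{j=1}^mX_j^2+\sum_{j=1}^mb_j(x)X_j+c(x).
\end{equation}
No relation is assumed between the drift $X_0$ and the other fields.

We say that $P$ is \emph{maximally hypoelliptic} at $\rho=(x_0,\xi_0)\in T^*U\setminus0$ if, for a neighborhood $V$ of $x_0$ and an open cone $\Gamma\ni\xi_0$,
\begin{equation}\label{max}
\sum_{|I|\le d}\|X^Iv\|\le C\big(\|Pv\|+\|v\|+\|1_{\R^n\setminus\Gamma}(D)v\|_{H^d}\big),\quad v\in C_0^\infty(V).
\end{equation}
Here $\|\cdot\|$ is the $L^2$ norm and $D=-i\partial$. By a theorem of Rothschild and Stein \cite{RS}, see also \cite{BZ}, every operator \eqref{PH} satisfies \eqref{max}, even without the last term. For higher order operators see \cite{HN,AMY}.

\begin{definition}
Let $\mathscr I(\rho)$ be the set of the words $I$ with $\langle X_I(x_0),\xi_0\rangle\ne0$. The length of $\rho$ is $\nu=\min\{|I|:I\in\mathscr I(\rho)\}$.
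\end{definition}
\noindent
We always suppose $\nu\ge2$. For \eqref{PH} this means that $\rho$ is characteristic.

\begin{definition}
Let $s\ge1$. A distribution $u$ on an open set $V$ is a Gevrey vector of order $s$, $u\in G^s(V;P)$, if for each compact $K\subset V$
\[
\|P^ju\|_{L^2(K)}\le C_K^{j+1}((dj)!)^s,\qquad j=0,1,\dots
\]
The index $\sigma_P(\rho,s)$ is the infimum of the $\tau\ge1$ such that $\rho\notin WF_\tau(u)$ for all neighborhoods $V$ of $x_0$ and all $u\in G^s(V;P)$.
\end{definition}

The analytic vectors ($s=1$) of an elliptic operator with analytic coefficients are analytic \cite{KN}. For $s>1$ a loss occurs as soon as $P$ is not elliptic \cite{Met}. Operators of principal type were treated in \cite{BM}, and systems of vector fields in \cite{HM}. When the brackets of $X_1,\dots,X_m$ of length at most $r$ span $\R^n$, the Gevrey vectors of \eqref{PH} belong to $G^{rs}$ (Derridj \cite{D1}, Tartakoff \cite{Ta}). For a general drift, Derridj \cite{D2} derived local $G^{2ps}$ regularity from an estimate with a gain of $1/p$ derivatives.

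The closest results are those of Chinni and Derridj. In \cite{CD1} they proved that $\rho\notin WF_\nu(u)$ for the analytic vectors of an analytic sum of squares, and referred to an example in \cite{BCCJ} for optimality. In \cite{CD2} they obtained $\rho\notin WF_{rs}(u)$ for second order operators with non negative characteristic form and $G^s$ coefficients. There $r$ is a type computed from the principal symbol alone. For \eqref{PH} it is at least $\nu$, and it may be infinite. We first prove:

\begin{theorem}\label{T1}
Let $s\ge1$ and let $P$, as in \eqref{P}, be maximally hypoelliptic at $\rho$. Assume that the $X_j$ and the $a_I$ are of class $G^{\nu s}$. Then $\rho\notin WF_{\nu s}(u)$ for every $u\in G^s(U;P)$. This applies in particular to the operators \eqref{PH}, whatever the drift.
\end{theorem}

The index can be bounded from below at every point of every operator.

\begin{theorem}\label{T2}
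Let $P$ be as in \eqref{P}, with analytic $X_j$ and $a_I$, and let $s\ge1$.
\begin{itemize}
\item[i)] $\sigma_P(\rho,s)\ge\min_{I\in\mathscr I(\rho)}(s|I|-\ell(I)+1)\ge1+\nu(s-1)$.
\item[ii)] If $P$ is formally self-adjoint for a smooth positive density, then $\sigma_P(\rho,s)\ge\nu s$.
\item[iii)] If $P$ is as in \eqref{PH}, then $\sigma_P(\rho,s)\ge\nu s-\nu/2$.
\item[iv)] If $P$ is as in \eqref{PH}, put $P_a=aL+X_0$. For all $a>0$ outside a set of logarithmic capacity zero, independent of $s$,
\[
\sigma_{P_a}(\rho,s)\ge\min_{I\in\mathscr I(\rho)}\big(s|I|-z(I)\big).
\]
If $\nu\ge3$, the right hand side is at least $\nu s-\lfloor(\nu-1)/2\rfloor$.
\end{itemize}
\end{theorem}

One might expect the index of \eqref{PH} to be always $\nu s$, or at least to be determined by $\mathscr I(\rho)$. Both statements are false.

\begin{theorem}\label{T3}
Let $s\ge1$.
\begin{itemize}
\item[a)] Let $X_j=\partial_j$, $1\le j\le m$, and $X_0=(Mx+e)\cdot\partial$, with $M$ a real matrix and $e\in\R^n$, satisfy H\"ormander's condition. Let
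\[
P=\sum_{i,j=1}^m\partial_ia_{ij}(x)\partial_j+\sum_{j=1}^mb_j(x)\partial_j+c(x)+X_0
\]
have analytic coefficients, $(a_{ij})$ being real, symmetric and positive definite. At every characteristic point
\[
\sigma_P(\rho,s)=\nu s-\lfloor(\nu-1)/2\rfloor .
\]
\item[b)] The same equality holds, with $\nu=2k+2$ and $\rho=(0,e_{k+2})$, for
\[
P=\partial_1^2+x_1^2\partial_2^2+x_2\partial_3+\dots+x_{k+1}\partial_{k+2},\qquad k\ge1.
\]
\item[c)] The operators $P_\pm=\partial_1^2+\partial_2^2+\partial_3^2+x_3(x_1^2\pm x_2^2)\partial_4$ have the same set $\mathscr I(\rho)$ at $\rho=(0,e_4)$, where $\nu=5$. However
\[
\sigma_{P_+}(\rho,s)=5s-1,\qquad\sigma_{P_-}(\rho,s)=5s .
\]
\end{itemize}
\end{theorem}

\begin{remark}
We note some consequences and limits of these results.
\begin{itemize}
\item[i)] The hypothesis on the coefficients in Theorem \ref{T1} cannot be relaxed to $G^\tau$ with $\tau>\nu s$. Indeed a positive $u\in G^\tau$ is annihilated by $P-(Pu)/u$.
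\item[ii)] For a maximally hypoelliptic operator with analytic coefficients, $\sigma_P(\rho,s)/s\to\nu$ as $s\to\infty$. In the self-adjoint case $\sigma_P(\rho,s)=\nu s$ for all $s$, in any order $d$.
\item[iii)] For \eqref{PH} and $\nu\ge3$, outside the exceptional set the index lies in $[\nu s-\lfloor(\nu-1)/2\rfloor,\nu s]$. Both ends are attained for each $\nu$ and $s$, by examples whose index does not depend on $a$.
\item[iv)] We do not know whether the exceptional set can be non empty. By Theorem \ref{T2} iii), the lower end of the above interval can fail there by at most $1$. In Theorem \ref{T3} the infimum defining the index is attained if $s>1$. We do not claim this for $s=1$.
\end{itemize}
\end{remark}

The upper bounds are obtained by conjugating $P$ with a single exponential weight, which serves for all the iterates. This is a Fourier transform variant of the deformation argument of \cite{GS,ABC,CD1}. In Theorem \ref{T3} we add a weight averaged along the drift, a device used for quadratic operators in \cite{HP}. For the lower bounds we use oscillating test functions, in the spirit of \cite{Met}, and G\aa rding's regularization by a semigroup. The bound iv) exploits the holomorphic dependence of that semigroup on $a$.

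\section{Background on FBI, adapted coordinates and the micro-local estimate}
We take $x_0=0$, $|\xi_0|=1$ and write $B_r=\{|x|<r\}$. Compactly supported Gevrey functions form the space $G_0^\tau$.

\medskip
\paragraph{\bf FBI Transform.}
Let $V$ be a bounded neighborhood of $0$. For $u\in L^2(V)$, extended by zero, set
\[
Tu(x,\xi,\lambda)=\int e^{-i\lambda y\cdot\xi-\lambda|x-y|^2/2}u(y)\,dy,\qquad\lambda\ge1 .
\]
Then $\rho\notin WF_\tau(u)$ if and only if $|Tu(\rho',\lambda)|\le C\exp(-\lambda^{1/\tau}/C)$ for some $C$ and all $\rho'$ near $\rho$. This is the usual Gevrey wave front set: it is local, conic and invariant under analytic changes of coordinates \cite{BH,Hbook}.

For $h\ge1$ the norm
\[
\|u\|_{P,h}=\sup_{j\ge0}h^{-j}j^{-dsj}\|P^ju\|_{L^2(V)}\qquad(0^0=1)
\]
defines a Banach space contained in $G^s(V;P)$. We estimate it using
\begin{equation}\label{elem}
y^jj^{-pj}\le\exp(py^{1/p}),\qquad y,p>0 .
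\end{equation}

\begin{lemma}\label{baire}
Fix $V$ and $h$. Suppose that along a sequence $\lambda\to\infty$ there are functions $u_\lambda$ and points $\rho_\lambda\to\rho$ with
\[
\|u_\lambda\|_{P,h}\le e^{C\lambda^{1/\tau}},\qquad|Tu_\lambda(\rho_\lambda,\lambda)|\ge e^{-C\lambda^{1/\tau}} .
\]
Then $\sigma_P(\rho,s)\ge\tau$.
\end{lemma}
\begin{proof}
Otherwise, for some $\tau'<\tau$, the Banach space is the union over $k\in\mathbb N$ of the closed, convex, symmetric sets
\[
\{u:|Tu(\rho',\lambda)|\le k\exp(-\lambda^{1/\tau'}/k)\ \text{ for }|\rho'-\rho|\le1/k,\ \lambda\ge1\}.
\]
By Baire's theorem one of them contains a ball centered at $0$. This contradicts the hypothesis.
\end{proof}

\paragraph{\bf Adapted coordinates.}
We need a weighted and truncated form of the privileged coordinates of \cite{Be}. Given $\gamma_0,\dots,\gamma_m\ge0$, put
\[
\gamma(I)=\gamma_{i_1}+\dots+\gamma_{i_\ell},\qquad\kappa=\min_{I\in\mathscr I(\rho)}\gamma(I).
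\]

\begin{lemma}\label{coord}
Let the $X_j$ and $a_I$ be analytic and $\kappa>0$. There are analytic coordinates in which $\rho$ lies on the ray through $(0,e_n)$, and numbers $0\le\omega_i\le\omega_n=\kappa$, each of the form $\gamma(I)$, with the following property. In the variables $y_i=r^{-\omega_i}x_i$, the $a_I$ and the coefficients of $r^{\gamma_j}X_j$ are holomorphic and bounded on $\{\max|y_i|<2\}$, uniformly for $0<r\le1$.
\end{lemma}
\begin{proof}
Choose brackets $Y_1,\dots,Y_p$, of $\gamma$-weights $\omega_1\le\dots\le\omega_p<\kappa$, so that for each $\omega<\kappa$ the $Y_i(0)$ with $\omega_i\le\omega$ are a basis of the span of the $X_I(0)$ with $\gamma(I)\le\omega$. These vectors are annihilated by $\xi_0$. Complete them to a basis by constant fields $Y_{p+1},\dots,Y_n$, so that $\langle Y_i(0),\xi_0\rangle=\delta_{in}$, and give the new fields the weight $\kappa$. The value at $0$ of any bracket of the $X_j$ and $Y_i$ of weight $\omega$ is then a combination of the $Y_i(0)$ with $\omega_i\le\omega$. In the coordinates $x\mapsto\exp(x_nY_n)\circ\dots\circ\exp(x_1Y_1)(0)$ we have $\xi_0=dx_n$ and $\partial^\beta f(0)=Y_1^{\beta_1}\cdots Y_n^{\beta_n}f(0)$.

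Let $Z_1,\dots,Z_k$ be such brackets, of total weight $\omega$. We claim that the functional $Z_1\cdots Z_kf(0)$ is a combination of the $\partial^\beta f(0)$ with $\sum\beta_i\omega_i\le\omega$. Permuting the factors produces shorter products of the same weight, which are handled by induction on $k$. The leftmost factor can be replaced by a constant combination of fields $Y_i$ of no greater weight. Bringing each factor to the left in turn, and then ordering the $Y_i$, proves the claim.

Applied to $f=x_l$, the claim gives $\partial^\beta(X_jx_l)(0)=0$ if $\sum\beta_i\omega_i<\omega_l-\gamma_j$. Hence no negative power of $r$ occurs in the Taylor series of $r^{\gamma_j}X_j$ in the variables $y$. After a fixed dilation of $x$, all the series converge absolutely on the closed polydisc of radius $2$.
\end{proof}

\paragraph{\bf The \textit{a priori} Estimate.}
Given $\delta>0$, let $\chi\in C_0^\infty(B_{5\delta})$, $0\le\chi\le1$, be equal to $1$ on $B_{4\delta}$. Put $\Pi=\chi(x)\chi(D/\lambda-\xi_0)$.

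\begin{proposition}\label{apriori}
Assume \eqref{max} and set $\mu=\lambda^{1/\nu}$. For each small $\delta$ there is $C$ such that, for large $\lambda$ and $f\in L^2(\R^n)$,
\[
\sum_{|I|\le d}\mu^{d-|I|}\|X^I\Pi f\|\le C\big(\|P\Pi f\|+\|f\|\big).
\]
\end{proposition}
\begin{proof}
We use commutators of flows, as in \cite{H67}. Take $I\in\mathscr I(\rho)$ with $|I|=\nu$. The corresponding iterated group commutator of the maps $\exp(r^{w_j}X_j)$ satisfies $\Phi_r(x)=x\pm r^\nu X_I(x)+O(r^{\nu+1})$. For $v$ supported in a small fixed ball $B_{\delta_0}$, telescoping over its factors gives
\[
\|v\circ\Phi_r-v\|\le C\sum_{j=0}^mr^{w_j}\|X_jv\| .
\]
Define $r$ by $\lambda r^\nu|\langle X_I(0),\xi_0\rangle|=\pi$ and write $v=e^{i\lambda x\cdot\xi_0}g$. Then
\[
v\circ\Phi_r-v=e^{i\lambda\Phi_r\cdot\xi_0}(g\circ\Phi_r-g)+\big(e^{i\lambda(\Phi_r-x)\cdot\xi_0}-1\big)v .
\]
The first term has norm at most $C\lambda^{-1}\|\nabla g\|$. The factor of $v$ in the second has modulus at least $1$ if $\delta_0$ is small and $\lambda$ large. Thus
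\begin{equation}\label{flow}
\|v\|\le C_0\sum_{j=0}^m\mu^{-w_j}\|X_jv\|+C_0\|(D/\lambda-\xi_0)v\| .
\end{equation}

Now take $v=\Pi f$. The part of $v$ with frequencies in $|\xi/\lambda-\xi_0|\ge6\delta$ is $O(\lambda^{-\infty})\|f\|$ in every Sobolev norm. For small $\delta$, the last term of \eqref{max} is therefore negligible, and the last term of \eqref{flow} is at most $\frac12\|v\|+O(\lambda^{-\infty})\|f\|$.

Let $M_k=\max\mu^{-k}\|X^Jv\|$, over the words $J$ with $k$ letters from $\{1,\dots,m\}$. Integration by parts gives $M_k^2\le M_{k-1}(M_{k+1}+C\mu^{-1}M_k)$. By induction, for each $\epsilon>0$ and large $\lambda$, we get $M_k\le\epsilon M_0+C_\epsilon M_d$ for $1\le k\le d$. Together with \eqref{flow} this yields
\[
M_0+\dots+M_d\le C\big(M_d+\mu^{-d}\|X_0v\|\big)+O(\lambda^{-\infty})\|f\| .
\]
It remains to multiply by $\mu^d$ and apply \eqref{max}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}
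Put $\tau=\nu s>1$. Fix $\delta<1/6$ as in Proposition \ref{apriori}, with $V=B_{6\delta}\Subset U$. After cutting them off outside $V$, we may suppose that all the coefficients are in $G_0^\tau(\R^n)$. Let $u_j=P^ju|_V$, so that
\begin{equation}\label{uj}
\|u_j\|\le C_u(C_uN^{ds})^j\qquad\text{whenever }j\le N .
\end{equation}
Choose $\phi\in G^\tau(\R^n)$ with $-1\le\phi\le0$, $\phi=0$ on $B_\delta$ and $\phi=-1$ outside $B_{2\delta}$. Choose $\psi\in C_0^\infty(V)$ equal to $1$ on $B_{3\delta}$. Set
\[
N=\epsilon\lambda^{1/\tau},\qquad G(\xi)=N\phi(\xi/\lambda-\xi_0),\qquad E=e^{G(D)}e^{N\phi(x)} .
\]
Then $\|E\|\le1$ and $N^s=\epsilon^s\mu$. The constants below are independent of the small number $\epsilon$, provided $\lambda\ge\lambda(\epsilon)$.

\medskip\noindent
\textbf{Step one}: $\|(1-\Pi)E\|\le Ce^{-N}$.

The function $g_N=e^{N\phi}-e^{-N}$ is supported in $\overline{B}_{2\delta}$, and
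\[
(1-\Pi)E=(1-\chi(x))\,g_N(D/\lambda-\xi_0)\,g_N(x)+O(e^{-N}).
\]
The first term has norm at most $C\int_{|\eta|\ge2\delta\lambda}|\widehat{g_N}|\,d\eta$. Now $g\mapsto\int|\hat g|e^{c|\eta|^{1/\tau}}d\eta$ is an algebra norm, which is finite on $\phi+1$ for small $c$. Since $g_N=e^{-N}(e^{N(\phi+1)}-1)$, its norm is at most $e^{CN}$. So the integral is at most $\exp(CN-c(2\delta\lambda)^{1/\tau})\le e^{-N}$ if $\epsilon$ is small.

\medskip\noindent
\textbf{Step two}: the operator $P_E=EPE^{-1}$ satisfies
\begin{equation}\label{conj}
\mu^d\|\Pi f\|\le C\big(\|P_E\Pi f\|+\|f\|\big).
\end{equation}

Let $a\in G_0^\tau$, say $|\hat a(\eta)|\le Ce^{-2c|\eta|^{1/\tau}}$. The symbol of $e^{G(D)}ae^{-G(D)}-a$ is
\begin{equation}\label{symb}
(2\pi)^{-n}\int e^{ix\cdot\eta}\hat a(\eta)\big(e^{H}-1\big)d\eta,\qquad H=G(\xi+\eta)-G(\xi).
\end{equation}
We have
\[
|H|\le CN\min(1,|\eta|/\lambda)\le C\epsilon|\eta|^{1/\tau},\qquad|\partial_\xi^\beta H|\le C_\beta N\lambda^{-1-|\beta|}|\eta| .
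\]
Hence, for small $\epsilon$,
\[
|\partial_\xi^\beta(e^H-1)|\le C_\beta N\lambda^{-1-|\beta|}\langle\eta\rangle^{1+|\beta|}e^{c|\eta|^{1/\tau}} .
\]
Moreover $\langle\xi\rangle\le C\lambda\langle\eta\rangle$ on the support of $H$. So \eqref{symb} is $O(N/\lambda)$ in $S^0_{1,0}$ and $O(N)$ in $S^{-1}_{1,0}$. Since $e^{N\phi}X_je^{-N\phi}=X_j-N(X_j\phi)$, we obtain
\[
Ea_IE^{-1}=a_I+(N/\lambda)A,\qquad EX_jE^{-1}=X_j+NA,
\]
where $A$ stands for various operators in a bounded subset of $\operatorname{Op}S^0_{1,0}$. Products of such operators, and their commutators with the $X_j$, are of the same kind. Moving them to the left, we write $P_E-P$ as a finite sum of terms $(N/\lambda)AX^I$ with $|I|\le d$, and $N^kAX^I$ with $k\ge1$, $|I|\le d-k$. As $N\le\epsilon\mu$,
\[
\|(P_E-P)v\|\le C\epsilon\sum_{|I|\le d}\mu^{d-|I|}\|X^Iv\| .
\]
For small $\epsilon$, Proposition \ref{apriori} now gives \eqref{conj}.

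\medskip\noindent
\textbf{Step three}: iteration.

Put $f_j=E\psi u_j$. Since $\phi=-1$ on the support of $[P,\psi]u_j$,
\[
P_Ef_j=f_{j+1}+e^{-N}e^{G(D)}[P,\psi]u_j .
\]
Let $\tilde\Pi=\tilde\chi(D/\lambda)$, with $\tilde\chi\in C_0^\infty$ equal to $1$ on $B_3$. The family $\lambda^{-d}P_E$ is bounded in $\operatorname{Op}S^d_{1,0}$. Therefore $\|(1-\tilde\Pi)P_E\Pi\|=O(\lambda^{-\infty})$ and $\|\tilde\Pi P_E\|\le C\lambda^{2d}$. Also $\|\tilde\Pi[P,\psi]u_j\|\le C\lambda^d\|u_j\|$. We write
\[
P_E\Pi f_j=\tilde\Pi P_Ef_j-\tilde\Pi P_E(1-\Pi)f_j+(1-\tilde\Pi)P_E\Pi f_j .
\]
Steps one and two give, after absorbing a term $C\mu^{-d}\|f_j\|$,
\[
\|f_j\|\le C_1\mu^{-d}\|f_{j+1}\|+C\lambda^{2d}e^{-N}\|u_j\| .
\]
Fix $\epsilon$ so small that $C_1C_uN^{ds}\mu^{-d}=C_1C_u\epsilon^{ds}\le e^{-1}$. Iterating $\lfloor N\rfloor$ times and using \eqref{uj}, we get $\|E\psi u\|\le C\lambda^{2d}e^{-N}$.

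Finally $Tu_0(\rho',\lambda)=\langle u_0,\Phi\rangle$, with $\Phi$ a Gaussian. If $|\rho'-\rho|<\delta/2$, then $\Phi$ is $O(e^{-c\lambda})$ in $L^2$ outside $B_\delta$, and so is $\hat\Phi$ outside $\lambda(\xi_0+B_\delta)$. Thus $\psi E^*\Phi=\Phi+O(e^{-c\lambda})$ and
\[
|Tu_0(\rho',\lambda)|\le C\lambda^{2d}e^{-\epsilon\lambda^{1/\tau}}+Ce^{-c\lambda}.
\]
Hence $\rho\notin WF_{\nu s}(u)$. \qed

\section{Proof of Theorem \ref{T2}}
The index is non decreasing in $s$. The asserted lower bounds are concave in $s$, hence continuous for $s>1$. It is therefore enough to take $s$ rational. We work in the coordinates of Lemma \ref{coord}, for various $\gamma_j$, with $\rho=(0,e_n)$.

\medskip\noindent
\textbf{Proof of i).}
Take $\gamma_j=sw_j-1$. We must show $\sigma_P(\rho,s)\ge1+\kappa$, and may suppose $\kappa>0$. The $\omega_i$ are rational, so there is $q\ge\kappa$ such that $q/\omega_i$ is an even integer whenever $\omega_i>0$. For large $N$ set
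\[
\Theta(x)=\sum_{\omega_i>0}x_i^{q/\omega_i},\qquad\lambda=N^{1+\kappa},\qquad u=\exp\big(i\lambda x_n-N^{1+q}\Theta(x)\big)
\]
on $V=\{\max|x_i|<1,\ \Theta<1\}$. The integrand of $Tu(\rho,\lambda)$ is positive, and $Tu(\rho,\lambda)\ge N^{-C}$.

Given $x\in V$, use the variables $y$ with $r=\max(1/N,\Theta(x)^{1/q})$. The point $x$ becomes $y^0$, with $\max|y^0_i|\le1$, and
\[
u=\exp N\big(i(Nr)^\kappa y_n-(Nr)^q\Theta(y)\big).
\]
On a complex polydisc of small fixed radius about $y^0$ we have $|u|\le e^{CN}$. This is clear if $Nr=1$. If $Nr>1$, then $\Theta(y^0)=1$, so $\Re\Theta\ge\frac12\ge|\Im y_n|$ on the polydisc and $|u|\le1$.

Apply Cauchy's inequalities on $dj$ nested polydiscs. By Lemma \ref{coord}, each field $X_k$ occurring in $P^j$ costs a factor $Cjr^{-\gamma_k}\le C\max(j,N)^{sw_k}$. With \eqref{elem},
\[
|P^ju(x)|\le C^j\max(j,N)^{dsj}e^{CN}\le C^jj^{dsj}e^{C'N}.
\]
Lemma \ref{baire} gives the first inequality. The second holds because $\ell(I)\le|I|$.

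\medskip\noindent
\textbf{Test functions for ii)--iv).}
Now all the $\gamma_j$ will be positive. Let $V=(-1,1)^n$, $0\ne g\in C_0^\infty(V)$ and $0<\epsilon<1$. For $r\to0$ put
\[
\lambda=r^{-\kappa-\epsilon},\qquad f=c_re^{i\lambda x_n}g(y)=c_re^{ir^{-\epsilon}y_n}g(y),\qquad\|f\|=1 .
\]
Lemma \ref{coord} gives
\begin{equation}\label{quasi}
\|X^If\|\le C_Ir^{-\gamma(I)-\epsilon\ell(I)} .
\end{equation}
Since $0<\omega_i\le\kappa$, we have $\|xf\|+\|(D/\lambda-e_n)f\|\to0$. A constant multiple of $\lambda^{3n/4}T$ is an isometry into $L^2(\R^{2n})$, and the normalized measures $|Tf|^2dx\,d\xi$ tend to the Dirac mass at $\rho$. Consequently, for any family $u$ in $L^2(V)$,
\begin{equation}\label{conc}
\|u-f\|\to0\ \Longrightarrow\ |Tu(\rho_\lambda,\lambda)|\ge\lambda^{-n}\ \text{ for some }\rho_\lambda\to\rho .
\end{equation}

\medskip\noindent
\textbf{Proof of ii).}
Take $\gamma_j=w_j$, so that $\kappa=\nu$. The symmetric operator $P\oplus(-P)$ on $C_0^\infty(V)^2$ has equal deficiency indices. Let $S$ be a self-adjoint extension. It acts as $P\oplus(-P)$ in the sense of distributions. Let $\Lambda=r^{-d-(d+1)\epsilon}$ and let $u$ be the first component of $1_{[-\Lambda,\Lambda]}(S)(f,0)$. Then
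\[
\|u-f\|\le C\Lambda^{-1}\|Pf\|\le Cr^\epsilon,\qquad\|P^ju\|\le C\Lambda^j .
\]
By \eqref{elem}, $\|u\|_{P,1}\le\exp(C\Lambda^{1/(ds)})$. Apply \eqref{conc} and Lemma \ref{baire}, and let $\epsilon\to0$.

\medskip\noindent
\textbf{A holomorphic family of Gevrey vectors.}
Let $P$ be as in \eqref{PH}, with its coefficients cut off outside $\overline V$. Fix an integer $R\ge1$. On the disc $\mathbb D=\{|a-R|<R\}$ we have $|a|^2<2R\,\Re a$. Writing $\|Xv\|^2=\sum_{j\ge1}\|X_jv\|^2$, we get for $a\in\mathbb D$
\[
\Re\langle P_av,v\rangle\le-\Re a\|Xv\|^2+C|a|\|Xv\|\|v\|+C\|v\|^2\le C_R\|v\|^2 .
\]
Let $\vartheta\in\{0,1/s\}$ and choose
\[
\gamma_0=2-\vartheta,\quad\gamma_1=\dots=\gamma_m=1,\quad t_*=r^{\gamma_0+3\epsilon},\quad a_0=r^\vartheta\in\mathbb D .
\]
By \eqref{quasi}, $t_*\|P_{a_0}f\|\le Cr^\epsilon$. Take $\beta\in G_0^{1+\epsilon}((0,1))$, $\beta\ge0$, of integral $1$. For $\eta>0$ consider the bounded operators $Q_a=e^{\eta\Delta}P_ae^{\eta\Delta}$ and the functions
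\[
u_{a,\eta}=\int_0^1\beta(t)e^{tt_*Q_a}f\,dt .
\]
They are holomorphic in $a\in\mathbb D$, and $\|e^{tQ_a}\|\le e^{C_Rt}$. Moreover
\[
Q_a^ju_{a,\eta}=(-t_*)^{-j}\int_0^1\beta^{(j)}(t)e^{tt_*Q_a}f\,dt,\qquad\|u_{a,\eta}-f\|\le Ct_*\|Q_af\| .
\]
By Montel's theorem, along a sequence $\eta\to0$ they converge weakly to a holomorphic family $u_a$. Since $(Q_a^*)^jv\to(P_a^*)^jv$ in $L^2$ for each test function $v$,
\[
\|P_a^ju_a\|\le C^{j+1}t_*^{-j}j^{(1+\epsilon)j},\qquad\|u_{a_0}-f\|\le Cr^\epsilon .
\]
We restrict $u_a$ to $V$. By \eqref{elem} and \eqref{conc},
\begin{equation}\label{family}
\|u_a\|_{P_a,1}\le e^{Cr^{-p}},\quad p=\frac{\gamma_0+3\epsilon}{2s-1-\epsilon},\qquad|Tu_{a_0}(\rho_\lambda,\lambda)|\ge\lambda^{-n}.
\end{equation}

\medskip\noindent
\textbf{Proof of iii).}
Take $\vartheta=0$. Then $a_0=1$ and $\kappa=\nu$. Lemma \ref{baire} gives $\sigma_P(\rho,s)\ge(\nu+\epsilon)/p$, which tends to $\nu(s-\frac12)$ as $\epsilon\to0$.

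\medskip\noindent
\textbf{Proof of iv).}
Take $\vartheta=1/s$. Then $s\kappa=\min_{I\in\mathscr I(\rho)}(s|I|-z(I))$, and $p$ decreases to $1/s$ as $\epsilon\to0$. We have to carry the lower bound in \eqref{family} from $a_0$ to a fixed $a$. For a suitable $C$ the function
\[
F_r(a)=C-\log|Tu_a(\rho_\lambda,\lambda)|
\]
is non negative and superharmonic on $\mathbb D$, and $F_r(a_0)\le C\log\lambda$.

Let $\mathfrak m$ be a probability measure with compact support in $\mathbb D$ and logarithmic potential bounded on $\mathbb D$. Put $\delta(a)=\operatorname{dist}(a,\partial\mathbb D)$. The explicit formula for the Green function $\mathcal G$ of the disc gives
\[
\int\mathcal G(a,b)\,d\mathfrak m(a)\le C\delta(b),\qquad\mathcal G(a_0,b)\ge c\,\delta(a_0)\delta(b).
\]
By Riesz's theorem $F_r$ is a Green potential plus a non negative harmonic function. We use these bounds for the potential, and Harnack's inequality for the harmonic part. Since $\delta(a_0)=r^{1/s}$,
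\[
\int F_r\,d\mathfrak m\le C\delta(a_0)^{-1}F_r(a_0)\le Cr^{-1/s}\log\lambda\le Cr^{-p}.
\]
Let $r$ run through $1/2,1/3,\dots$ By Fatou's lemma the Borel set $Z=\{a:r^pF_r(a)\to\infty\}$ is null for every such $\mathfrak m$. By Frostman's theorem it has capacity zero (see \cite{Ra} for these facts). For real $a\in\mathbb D\setminus Z$, Lemma \ref{baire} applies along a subsequence and gives $\sigma_{P_a}(\rho,s)\ge(\kappa+\epsilon)/p$. The exceptional set is the union of the sets $Z$ over the integers $R$ and the rationals $s,\epsilon$.

If $\nu\ge3$, each word of $\mathscr I(\rho)$ has a non zero letter, so $z(I)\le\lfloor(|I|-1)/2\rfloor$. The last assertion follows, because $ks-\lfloor(k-1)/2\rfloor$ is non decreasing in the integer $k$. \qed

\section{Proof of Theorem \ref{T3}}
\noindent
\textbf{Step one}: the lower bounds in a), b) and for $P_+$.

In a) the only non zero brackets are $X_0$ and the constant fields $\pm M^ie_j\cdot\partial$, for which $|I|=2i+1$ and $\ell(I)=i+1$. If $\nu=2$, Theorem \ref{T2} i) gives $\sigma_P\ge2s$. Theorem \ref{T1} gives equality, since $P$ has the form \eqref{PH} in the frame defined by the square root of $(a_{ij})$. So from now on $\nu=2k+1$ in a), with $k\ge1$ and $\xi_0\cdot M^ke_j\ne0$ for some $j\le m$. Theorem \ref{T2} i) gives $\sigma_P\ge\nu s-k$.

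In b) the words of $\mathscr I(\rho)$ consist of one $1$, one $2$ and $k$ zeros. In c), for either sign, they are the arrangements of $0,1,1,3$ or of $0,2,2,3$ with $0$ in one of the last two places. In both cases a positive diagonal change of variables turns $P_a$ into $aP$. Thus the index of $P_a$ is independent of $a$, and Theorem \ref{T2} iv) gives the bounds $\nu s-k$ and $5s-1$.

\medskip\noindent
\textbf{Step two}: the upper bounds in a), b) and for $P_+$.

By monotonicity in $s$ we may suppose $s>1$. In the three cases
\[
P=\sum X_ia_{ij}X_j+\sum b_jX_j+c+X_0,\qquad X_j^*=-X_j\quad(j\ge1).
\]
In a) we modify $a_{ij},b_j,c$ outside a small ball $V=B_{6\delta}$, so that they differ from constants by $G_0^s$ functions and $(a_{ij})\ge2c_0$ on $\R^n$, with $0<c_0\le\frac12$. In the other cases $c_0=\frac12$. Take $\phi\in G^s$ and $\psi$ as in Section \ref{S3}.

Let $\mu=KN^s$ with $K$ large, and let $\lambda\ge\mu$ be specified below. Constants are independent of $K$ for $N\ge N(K)$. Let $\varpi\xi$ be $\xi$ in a), $(\xi_2,\dots,\xi_n)$ in b), and $\xi_4$ in c). Set
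\begin{gather*}
G=N\phi\big(\varpi(\xi/\lambda-\xi_0)\big)+G_1,\qquad E=e^{G(D)}e^{N\phi(x)},\\
\Omega=\{\xi:|\varpi(\xi/\lambda-\xi_0)|\le2\delta\},
\end{gather*}
where $\varpi$ is regarded as a projection of $\R^n$. The function $G_1$ will have bounded derivatives and satisfy
\[
-N/2\le G_1\le0,\qquad|\nabla G_1|\le CN/\mu .
\]
Also $G(D)$ will commute with $X_1,\dots,X_m$.

It follows that
\[
|G(\xi+\eta)-G(\xi)|\le CN\min(1,|\eta|/\mu)\le CK^{-1/s}|\eta|^{1/s}.
\]
By \eqref{symb}, for large $K$, conjugation by $e^{G(D)}$ changes each of the functions $a_{ij},b_j,c,X_j\phi$ by an operator of norm $O(N/\mu)$. It changes $x_l$ into $x_l-i(\partial_lG)(D)$. So it changes $X_0$ into $X_0-\mathcal R$, with a symmetric operator $\mathcal R$ computed below. Integration by parts gives, for $v$ in the Schwartz space,
\begin{equation}\label{energy}
-\Re\langle EPE^{-1}v,v\rangle\ge c_0\|Xv\|^2+\langle\mathcal Rv,v\rangle-CN^2\|v\|^2 .
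\end{equation}
We now choose $G_1$ and $\lambda$ so that, for some $c_1>0$,
\begin{equation}\label{escape}
c_0\|Xv\|^2+\langle\mathcal Rv,v\rangle\ge c_1\mu^2\|1_\Omega(D)v\|^2-CN\|v\|^2 .
\end{equation}

\emph{Cases a) and b).} In both, $X_0=(Mx+e)\cdot\partial$, and $\mathcal R$ is the Fourier multiplier $-M^{\top}\xi\cdot\nabla G$. Put $p=1$, $\zeta=(\xi_1,\dots,\xi_m)/\mu$ in a), and $p=2$, $\zeta=\xi_2/\mu^2$ in b). Thus $\nu=2k+p$. Let
\[
q(\xi)=\frac{\mu^2|\zeta|^2}{1+|\zeta|^2},\quad t_*=\frac N{\mu^2},\quad G_1(\xi)=-c_0\int_0^{t_*}\Big(1-\frac t{t_*}\Big)q(e^{tM^\top}\xi)\,dt .
\]
This $G_1$ has the required properties. We have $\langle q(D)v,v\rangle\le\|Xv\|^2$. In b) this follows from $q\le|\xi_2|\le D_1^2+x_1^2\xi_2^2$. Integrating by parts in $t$,
\[
\mathcal R=c_0(\bar q-q)+O(N),\qquad\bar q(\xi)=\frac1{t_*}\int_0^{t_*}q(e^{tM^\top}\xi)\,dt\ge0 .
\]
Let $\xi\in\Omega$, with $\delta$ and $t_*$ small. One component of $\zeta(e^{tM^\top}\xi)$ has a $k$-th derivative in $t$ of modulus at least $\lambda\mu^{-p}/C$ on $[0,t_*]$. By the elementary sublevel estimate, it lies in $[-1,1]$ only on a set of measure at most $C(\mu^p/\lambda)^{1/k}$. This is at most $t_*/2$ if
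\[
\lambda=C_2\mu^pt_*^{-k}=C_2K^\nu N^{\nu s-k}
\]
with $C_2$ large. Then $\bar q\ge\mu^2/4$ on $\Omega$, which proves \eqref{escape}.

\emph{The case of $P_+$.} Take $\theta\in C_0^\infty((0,\infty))$, $0\le\theta\le1$, equal to $1$ on $[\frac12,\frac32]$, and
\[
G_1=-\frac N{2\pi}\,\theta(\xi_4/\lambda)\Big(\frac\pi2+\arctan\frac{\xi_3}\mu\Big),\qquad\lambda=\frac{\mu^5}N=K^5N^{5s-1}.
\]
Here $\mathcal R=(x_1^2+x_2^2)\,b(D_3,D_4)$, with $b=-\xi_4\partial_{\xi_3}G_1\ge0$. The lower bound for the harmonic oscillator in $(x_1,x_2)$ gives
\[
\tfrac12\|Xv\|^2+\langle\mathcal Rv,v\rangle\ge\big\langle(\tfrac12D_3^2+\sqrt{2b}\,)v,v\big\rangle .
\]
On $\Omega$, either $|\xi_3|\ge\mu$ or $b\ge N\lambda/(8\pi\mu)=\mu^4/(8\pi)$. Again \eqref{escape} follows.

\emph{Conclusion.} We have $G\le-N$ outside $\Omega$, and $N=o(\mu)$. Hence \eqref{energy} and \eqref{escape} give
\[
\|Ew\|\le C\mu^{-2}\|EPw\|+Ce^{-N}\|w\|,\qquad w\in C_0^\infty(V).
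\]
Let $u$ be a Gevrey vector near $\overline V$ and $u_j=P^ju|_V$. The $u_j$ are smooth, by repeated use of the gain of regularity in \cite{H67}. The usual energy inequality gives $\|[P,\psi]u_j\|\le C(\|u_j\|+\|u_{j+1}\|)$. So $f_j=E\psi u_j$ satisfies
\[
\|f_j\|\le C\mu^{-2}\|f_{j+1}\|+Ce^{-N}\big(\|u_j\|+\mu^{-2}\|u_{j+1}\|\big).
\]
For large $K$, iteration and \eqref{uj} give $\|f_0\|\le Ce^{-N}$. Removing the factor $e^{G_1(D)}$ costs at most $e^{N/2}$. As at the end of Section \ref{S3}, $|Tu_0(\rho',\lambda)|\le Ce^{-N/2}$ near $\rho$. In view of the values of $\lambda$, this is the asserted regularity.

\medskip\noindent
\textbf{Step three}: the operator $P_-$.

By Theorem \ref{T1} we only need $\sigma_{P_-}\ge5s$. On $\R^3$ consider
\[
\mathscr L=\Delta+iy_3W,\qquad W=y_1^2-y_2^2 .
\]
An $L^2$ solution of $\mathscr Lv=v$ or of $\mathscr L^*v=v$ vanishes, as one sees by pairing with $\chi(y/R)^2v$ and letting $R\to\infty$. So the closure of $\mathscr L$ from $C_0^\infty$ has the maximal domain and generates a contraction semigroup. After Fourier transformation in $y_3$ it becomes
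\[
\hat{\mathscr L}=\Delta_{y'}-\eta^2-W\partial_\eta,\qquad y'=(y_1,y_2).
\]
By Trotter's formula $e^{t\hat{\mathscr L}}$ preserves positivity.

Let $\Theta=1-(y_1-1-\eta)^2-(y_2-1+\eta)^2-\eta^2$ and $g=\max(\Theta,0)^3\in C_0^2$. Where $\Theta>0$,
\[
\hat{\mathscr L}g=6\Theta|\nabla_{y'}\Theta|^2+3\Theta^2(-4-W\partial_\eta\Theta)-\eta^2\Theta^3 .
\]
At the two points where $\Theta=0$ and $\nabla_{y'}\Theta=0$ we have $\eta=\pm1$, $W=4\eta$ and $\partial_\eta\Theta=-2\eta$, so that $-4-W\partial_\eta\Theta=4$. By compactness, the sum of the first two terms is non negative where $\Theta$ is small. Hence $\hat{\mathscr L}g\ge-Cg$, and so $e^{t\hat{\mathscr L}}g\ge e^{-Ct}g$.

With $\beta\in G_0^{1+\epsilon}((0,1))$ as before, define $v$ by
\[
\hat v=\int_0^1\beta(t)e^{tN\hat{\mathscr L}}g\,dt\ge e^{-CN}g .
\]
Set $\mu^2=N^{2s-\epsilon}$, $\lambda=\mu^5$ and $u=e^{i\lambda x_4}v(\mu x_1,\mu x_2,\mu x_3)$. On such functions $P_-$ acts as $\mu^2\mathscr L$. Integration by parts in $t$ gives, on $V=B_1$,
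\[
\|P_-^ju\|_{L^2(V)}\le C^{j+1}(\mu^2/N)^jj^{(1+\epsilon)j},
\]
whence $\|u\|_{P_-,1}\le e^{CN}$. Let $\rho_\lambda=((\mu^{-1},\mu^{-1},0,0),e_4)$. Up to an error $O(e^{-c\lambda})$ due to the restriction to $V$,
\[
Tu(\rho_\lambda,\lambda)=c\mu^{-7}\int e^{-\mu^3|y'-(1,1)|^2/2-\eta^2/(2\mu^3)}\,\hat v\,dy'd\eta\ge c'\mu^{-10}e^{-CN},
\]
because $g(1,1,0)=1$. Lemma \ref{baire} gives $\sigma_{P_-}(\rho,s)\ge5(s-\epsilon/2)$ for every small $\epsilon>0$. Theorem \ref{T3} is proved. \qed

\end{document}
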